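\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{{}^\smallfrown}

\title{Planar smooth dendroids can be characterized,\\ but not by forbidden subcontinua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An old problem of Knaster asks which dendroids embed in the plane.
We solve it for smooth dendroids: such a dendroid is planar if and only if there is an antisymmetric map from its deleted square to the circle.
We also prove that planarity is a complete analytic property, already within a compact family of smooth dendroids.
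Hence there is no Borel criterion for the planarity of dendroids, and no analytic family of forbidden subcontinua characterizes it.
Embeddability of continua in $\mathbb R^n$ is complete analytic for every $n\geq 2$.
\end{abstract}

\section{Introduction}

Dendroids are the continua in which any two points lie on an arc and any two subcontinua have connected intersection. Those with a single branching point are called fans.
Dendroids admit maps with arbitrarily small fibres onto trees \cite{Cook}, and yet they need not embed in the plane.
In 1963, Borsuk gave a non-planar fan made of countably many arcs, and he introduced brooms in order to describe it \cite{Borsuk}.
Vejnar has recently shown that brooms need not be fans, and asked about the planar case \cite{Vejnar}.
Here we return to the problem behind Borsuk's example. It goes back to Knaster; see the surveys \cite{CharatonikSurvey, OpenProblems}.

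\begin{question}\label{questionmain}
Which dendroids can be embedded in the plane?
\end{question}

For graphs, planarity is decided by Kuratowski's two forbidden subspaces. Claytor found a finite list that decides whether a locally connected continuum embeds in the sphere \cite{Claytor}.
For dendroids, only partial results seem to be known.
Oversteegen proved that a fan is planar if it is locally connected at its branching point \cite{Oversteegen}, and Lipham proved that a fan becomes planar when an open neighbourhood of that point is removed \cite{Lipham}.
On the other hand, Charatonik, Januszkiewicz and Ma\'ckowiak showed that countably many forbidden dendroids do not suffice, even for smooth dendroids \cite{CJM}.
Recall that a dendroid $X$ is \textbf{smooth} at a point $p$ if the arc $[p,x]$ depends continuously on $x\in X$ in the Hausdorff metric \cite{CE}.

Our first result answers Question \ref{questionmain} for smooth dendroids. We write $\Delta$ for the diagonal of $X\times X$ and $\mathbb S^1$ for the unit circle in $\mathbb C$.

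\begin{theorem}\label{criterion}
Let $X$ be a dendroid that is smooth at $p$. The following are equivalent.
\begin{enumerate}[label=(\roman*), noitemsep]
\item $X$ embeds in the plane.
\item There is a continuous map $F:(X\times X)\setminus\Delta\to\mathbb S^1$ with $F(y,x)=-F(x,y)$.
\item There is an embedding $e:X\to\mathbb C$ such that $e(p)=0$ and $|e|$ is strictly increasing along every arc starting at $p$.
\end{enumerate}
\end{theorem}

Condition (ii) is the deleted product condition, familiar from the embedding theory of polyhedra. Skopenkov proved that it characterizes planarity for locally connected continua, and that it fails to do so for the 3-adic solenoid \cite{Skopenkov}. A locally connected dendroid is always planar, so his theorem gives no information on Question \ref{questionmain}.

Condition (ii) asks for the existence of a map, and one may hope for a more concrete test. Our second result shows that such a quantifier cannot be avoided.

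\begin{theorem}\label{complete}
There is a continuous assignment $T\mapsto X_T$, from the trees on $\mathbb N$ to the subcontinua of $\mathbb R^3$, such that
\begin{itemize}[noitemsep]
\item every $X_T$ is a smooth dendroid and a countable union of segments,
\item $X_T$ is planar if and only if $T$ has an infinite branch.
\end{itemize}
\end{theorem}

So the most general form of a Kuratowski theorem fails for dendroids. This strengthens the result of \cite{CJM} from countable families to analytic ones.

\begin{corollary}\label{nokuratowski}
No Borel, or even coanalytic, property of continua agrees with planarity on the class of smooth dendroids.
Moreover, for every analytic family $\mathcal F$ of non-planar compacta there is a non-planar smooth dendroid that contains no homeomorphic copy of a member of $\mathcal F$.
\end{corollary}

The same construction gives the exact complexity of embeddability in Euclidean spaces.

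\begin{theorem}\label{higher}
For every $n\geq 2$, the continua that embed in $\mathbb R^n$ form a complete analytic subset of the hyperspace of the Hilbert cube.
\end{theorem}

The proof of Theorem \ref{criterion} turns a non-transitive relation into a linear order by repeated splitting. This idea comes from the work of van Mill and Wattel \cite{vMW} and of Gutev \cite{Gutev} on weak selections. Coding the branches of a tree by channels in a plane continuum, as we do for Theorem \ref{complete}, is in the spirit of a construction of Becker (see \cite[Theorem 33.17]{Kechris}).

\section{Preliminaries}

All spaces are metrizable, and a continuum is a nonempty compact connected space. Let $\mathbb N=\{1,2,\dots\}$ and $\omega=\mathbb N\cup\{0\}$.
We need the following consequence of Nachbin's separation theorem.

\begin{lemma}\label{nachbin}
Let $\preceq$ be a partial order on a compact metric space $X$ that is closed in $X\times X$. Then there is a continuous $g:X\to\mathbb R$ such that $g(x)<g(y)$ whenever $x\preceq y$ and $x\neq y$.
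\end{lemma}

\begin{proof}
If $y\not\preceq x$, there is a continuous non-decreasing $f:X\to[0,1]$ with $f(x)<f(y)$ \cite[Chapter I]{Nachbin}. This inequality is an open condition on $(x,y)$, so countably many functions $f_n$ serve all such pairs. Put $g=\sum 2^{-n}f_n$.
\end{proof}

It is convenient to isolate the structure of a smooth dendroid that we shall use.

\begin{definition}
A continuum $X$ is \textbf{graded} if it is equipped with a continuous height $h:X\to[0,1]$, vanishing at exactly one point $p$, and a continuous map $X\times[0,1]\to X$, written $(x,t)\mapsto x|t$, such that
\[
h(x|t)=\min\{h(x),t\},\qquad x|h(x)=x,\qquad (x|s)|t=x|\min\{s,t\}.
\]
\end{definition}

In a graded continuum we write $x\leq y$ if $x=y|h(x)$. This is a closed partial order with least element $p$. The set $[p,y]=\{x:x\leq y\}$ is a chain, and it is an arc when $y\neq p$. The words \emph{comparable}, \emph{maximal} and \emph{lower set} always refer to $\leq$. We use three immediate facts.
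\begin{itemize}[noitemsep]
\item Distinct points of equal height are incomparable.
\item If $x$ is incomparable with $y$, then so is every $x'\geq x$.
\item Every point $x$ of a closed set $P$ lies below a maximal point of $P$ (maximize $h$ over $\{y\in P:y\geq x\}$).
\end{itemize}

Let $X$ be a nondegenerate dendroid that is smooth at $p$. The order given by $x\in[p,y]$ is closed, so Lemma \ref{nachbin} provides a strictly increasing $h$, which we normalize so that $h(p)=0$ and $\max h=1$. Let $x|t$ be the point of $[p,x]$ of height $\min\{h(x),t\}$. This map has a closed graph, so $X$ is graded.
Conversely, a graded continuum is contractible, and every contractible 1-dimensional continuum is a dendroid \cite{CEcontractible}. Hence a 1-dimensional graded continuum is a dendroid, and it is smooth at $p$.

For descriptive set theory we refer to \cite{Kechris}. Families of compacta are regarded as subsets of the hyperspace of the Hilbert cube. The relation ``$K$ embeds in $L$'' is analytic, because it says that some compact subset of $K\times L$ is the graph of an injection of $K$ into $L$. Likewise, embeddability in $\mathbb R^n$ is an analytic property.

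A tree on $\mathbb N$ is a nonempty subset of $\mathbb N^{<\omega}$ closed under initial segments. These trees form a compact subspace of $2^{\mathbb N^{<\omega}}$. The trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}. In particular, the set of the remaining trees, called well-founded, is not analytic.

\section{Proof of Theorem \ref{criterion}}\label{sectioncriterion}

The implication (iii)$\Rightarrow$(i) is trivial. For (i)$\Rightarrow$(ii), take $F(x,y)=(y-x)/|y-x|$. We prove (ii)$\Rightarrow$(iii) in the following form.

\begin{proposition}\label{radial}
Let $X$ be a graded continuum with $\max h=1$ that admits a map $F$ as in (ii). Then there is an embedding $e:X\to\mathbb C$ with $|e(x)|=h(x)$ for all $x\in X$.
\end{proposition}

We first show that a continuous way of deciding which of two branches lies on the left can be replaced by a transitive one. Then we cut $X$ open along an arc and obtain such a decision rule from $F$.

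\subsubsection*{Orientations}

An \textbf{orientation} of a graded continuum is a relation $\to$ with these properties:
\begin{enumerate}[label=(O\arabic*), noitemsep]
\item if $x,y$ are incomparable, exactly one of $x\to y$ and $y\to x$ holds, and if they are comparable, neither holds;
\item for every $z$, the sets $\{w:z\to w\}$ and $\{w:w\to z\}$ are open.
\end{enumerate}
No transitivity is assumed. A connected set of points incomparable with $z$ lies in one of the two sets in (O2). Applying this to arcs, we get
\begin{equation}\label{upward}
x\to y,\quad x\leq x',\quad y\leq y'\qquad\Longrightarrow\qquad x'\to y'.
\end{equation}
In particular, the complements of the two sets in (O2) are closed lower sets.

\begin{proposition}\label{order}
Let $X$ be a graded continuum with an orientation. Let $l,r\in X$ be such that no point $w$ satisfies $w\to l$ or $r\to w$. Then there is a strict partial order $\prec$ on $X$ such that
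\begin{itemize}[noitemsep]
\item $\prec$ is open in $X\times X$,
\item if $x,y$ are incomparable with respect to $\leq$, then $x\prec y$ or $y\prec x$,
\item no point $\prec$-precedes a point of $[p,l]$, and no point $\prec$-follows a point of $[p,r]$.
\end{itemize}
\end{proposition}

The proof occupies the next three steps.

\subsubsection*{Pieces and cuts}

A \textbf{piece} is a triple $(P,a,b)$, where $P$ is a closed lower set, $a,b\in P$, and no $w\in P$ satisfies $w\to a$ or $b\to w$. Thus $(X,l,r)$ is a piece.

A \textbf{cut} of a closed lower set $P$ is a triple $(A,c,B)$, where $A$ and $B$ are closed lower sets such that
\begin{itemize}[noitemsep]
\item $A\cup B=P$ and $A\cap B=[p,c]$,
\item no $w\in A$ satisfies $c\to w$, and no $w\in B$ satisfies $w\to c$.
\end{itemize}
If $(P,a,b)$ is a piece, $a\in A$ and $b\in B$, then $(A,a,c)$ and $(B,c,b)$ are pieces. Replacing $(P,a,b)$ by these two, in this order, is called a \textbf{splitting}.

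Every maximal point $z$ of $P$ determines the cut $(A,z,B)$ with
\[
A=P\setminus\{w:z\to w\},\qquad B=P\setminus\{w:w\to z\}.
\]
If $(P,a,b)$ is a piece, then $a\in A$ and $b\in B$ automatically. So a piece can be split at any of its maximal points.

\begin{lemma}\label{separate}
If $x\to y$, then there is a cut $(A,c,B)$ of $X$ with $x\notin B$ and $y\notin A$.
\end{lemma}

\begin{proof}
Suppose first that $x\to z\to y$ for some $z$. By \eqref{upward} we may take $z$ maximal, and the cut determined by $z$ works.

Suppose now that there is no such $z$. Let $c$ be the largest point of $[p,x]\cap[p,y]$, and put
\[
A=X\setminus\{w: x\to w\text{ or }y\to w\},\qquad B=X\setminus\{w:w\to y\}.
\]
These are closed lower sets with $x\notin B$ and $y\notin A$. If $w\to y$, then neither $y\to w$ nor $x\to w$, so $A\cup B=X$.

Clearly $[p,c]\subseteq A\cap B$. Conversely, let $w\in A\cap B$. Then $w$ is comparable with $y$. If $w\notin[p,c]$, the arc from $w$ to $y$ consists of points incomparable with $x$. This gives $x\to w$, contrary to $w\in A$. Hence $A\cap B=[p,c]$.

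Finally, by \eqref{upward}, $c\to w$ implies $y\to w$, and $w\to c$ implies $w\to y$. So $(A,c,B)$ is a cut.
\end{proof}

\subsubsection*{Making the pieces respect a given cut}

\begin{lemma}\label{refine}
Let $(A,c,B)$ be a cut of $X$. By at most three splittings, any piece can be replaced by pieces each of which is contained in $A$ or in $B$.
\end{lemma}

\begin{proof}
Let $(P,a,b)$ be a piece, and let $c'$ be the largest point of $P\cap[p,c]$. By \eqref{upward}, $(P\cap A,c',P\cap B)$ is a cut of $P$.

\emph{Case 1: $a\in A$ and $b\in B$.} We split by this cut.

\emph{Case 2: $a\notin A$ and $b\notin B$.} Since $a\in B$, we do not have $a\to c'$. By the definition of a piece, we do not have $c'\to a$. So $a$ is comparable with $c'$, and $a>c'$ because $a\notin A$. Symmetrically, $b>c'$. For $w\in P$, the relation $w\to c'$ would give $w\to a$, and $c'\to w$ would give $b\to w$. Hence every point of $P$ is comparable with $c'$. Therefore the reversed triple $(P\cap B,c',P\cap A)$ is also a cut of $P$, and we split by it.

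\emph{Case 3: $a\notin A$ and $b\in B$.} If $P\subseteq B$, there is nothing to do. Otherwise, since $B$ is a lower set, some maximal point $z$ of $P$ lies outside $B$, and hence in $A$. Split at $z$. The first new piece falls under Case 2 and the second under Case 1.

\emph{Case 4: $a\in A$ and $b\notin B$.} This is symmetric to Case 3.
\end{proof}

\subsubsection*{The order $\prec$}

The open sets $(X\setminus B)\times(X\setminus A)$ given by Lemma \ref{separate} cover all pairs $(x,y)$ with $x\to y$. Countably many of them suffice. Let $(A_n,c_n,B_n)$, $n\in\mathbb N$, be the corresponding cuts, using the cut determined by any maximal point if there are no such pairs.

Let $\mathcal P_0$ be the list with the single entry $(X,l,r)$. Obtain the finite list $\mathcal P_n$ from $\mathcal P_{n-1}$ by applying Lemma \ref{refine}, with the $n$-th cut, to every entry. Each list that arises along the way covers $X$ and has the form
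\[
(P_1,z_0,z_1),\ (P_2,z_1,z_2),\ \dots,\ (P_m,z_{m-1},z_m),\qquad z_0=l,\quad z_m=r.
\]
We claim that
\begin{equation}\label{interval}
P_i\cap P_j\subseteq[p,z_k]\qquad\text{whenever } i\leq k<j.
\end{equation}
Assume \eqref{interval}, and split $P_k$ by a cut $(A,c,B)$. Only the new point $c$ has to be considered. Let $x$ lie in a piece before $c$ and in a piece after $c$. If the former is not $A$, then \eqref{interval} gives $x\leq z_{k-1}\in A$. So $x\in A$ in any case. Symmetrically $x\in B$, and thus $x\leq c$. This proves the claim.

Since $z_k\in P_k\cap P_{k+1}$, it follows that the pieces containing a given point are consecutive in the list. Define $x\prec y$ if, for some $n$, all pieces of $\mathcal P_n$ containing $x$ come before all pieces of $\mathcal P_n$ containing $y$. Once this holds for some $n$, it holds for all larger $n$. Hence $\prec$ is a strict partial order. It is open because each list consists of finitely many closed sets.

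If $x\to y$, there is $n$ with $x\notin B_n$ and $y\notin A_n$. No piece of $\mathcal P_n$ contains both points, so $x\prec y$ or $y\prec x$. Finally, $[p,l]$ always lies in the first piece and $[p,r]$ in the last. This proves Proposition \ref{order}.

\subsubsection*{The double cover $\widetilde X$}

Now let $X$ and $F$ be as in Proposition \ref{radial}. Put $u(x)=F(p,x)$ for $x\neq p$, and let
\[
M=\{(x,y): x\neq y,\ h(x)\leq h(y)\}.
\]
The homotopy $(x|sh(x),y)$, $s\in[0,1]$, stays in $M$ and joins $(p,y)$ to $(x,y)$. By homotopy lifting, there is a continuous $\varphi:M\to\mathbb R$ with $\exp(i\varphi(x,y))=F(x,y)/u(y)$. For distinct points $x,y$ of equal height, put
\[
\theta(x,y)=\pi+\varphi(y,x)-\varphi(x,y).
\]
By the antisymmetry of $F$,
\begin{equation}\label{angle}
\exp(i\theta(x,y))=u(y)/u(x),\qquad \theta(x,y)+\theta(y,x)=2\pi.
\end{equation}

Consider the compact space
\[
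\widetilde X=\{(x,v)\in X\times\mathbb C: v^2=h(x)u(x)\},
\]
where $h(p)u(p)$ means $0$. The projection $q:\widetilde X\to X$ is a double covering over $X\setminus\{p\}$. There is a single point over $p$, which we also call $p$. For $\xi=(x,v)$, write $-\xi=(x,-v)$ and $h(\xi)=h(x)$. Define $\xi|t$ by lifting the arc $[p,x]$ downwards from $\xi$. This is continuous by homotopy lifting, and by compactness where the value is $p$. So $\widetilde X$ is graded, and $(-\xi)|t=-(\xi|t)$.

For $\xi=(x,v)$ and $\eta=(y,w)$ of equal height with $x\neq y$, put
\[
\varepsilon(\xi,\eta)=\exp(i\theta(x,y)/2)\,v/w.
\]
By \eqref{angle}, this continuous function takes values in $\{1,-1\}$ and satisfies
\[
\varepsilon(\eta,\xi)=\varepsilon(-\xi,\eta)=\varepsilon(\xi,-\eta)=-\varepsilon(\xi,\eta).
\]

\subsubsection*{The continuum $H$ (cutting $X$ open along an arc)}

Fix $\lambda\in\widetilde X$ of height $1$. Write $\lambda_t=\lambda|t$ and $R=[p,q(\lambda)]\subseteq X$. Let
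\[
H=q^{-1}(R)\cup\{\xi\in\widetilde X: q(\xi)\notin R,\ \varepsilon(\lambda_{h(\xi)},\xi)=1\}.
\]
The complement of $H$ is open. It is also an upper set, because $R$ is a lower set and $\varepsilon$ is constant along paths. So $H$ is a closed lower set, and hence a graded continuum. The map $q$ sends $H$ onto $X$, and it identifies only the pairs $\lambda_t,-\lambda_t$.

\subsubsection*{An orientation of $H$}

Let $\xi,\eta\in H$ be incomparable, and let $m=\min\{h(\xi),h(\eta)\}$, so that $m>0$. Call the pair \emph{exceptional} if $\{\xi|t,\eta|t\}=\{\lambda_t,-\lambda_t\}$ for some $t\in(0,m]$. In that case, put $\xi\to\eta$ if $\xi|t=\lambda_t$, and $\eta\to\xi$ otherwise. This does not depend on $t$.

If the pair is not exceptional, then $q(\xi)$ and $q(\eta)$ are incomparable. On the open set of pairs with incomparable projections, the function
\[
E(\xi,\eta)=\varepsilon(\xi|m,\eta|m)
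\]
is defined and continuous. For a non-exceptional pair, put $\xi\to\eta$ if $E(\xi,\eta)=1$. Then (O1) holds.

Let $0<t\leq m$. By the definition of $H$, and by following $\varepsilon(\xi|s,\eta|s)$ from $s=t$ to $s=m$, we obtain
\begin{equation}\label{sheetE}
\xi|t=\lambda_t,\quad \eta|t\notin\{\lambda_t,-\lambda_t\}\qquad\Longrightarrow\qquad E(\xi,\eta)=1.
\end{equation}
Together with the rule for exceptional pairs, this gives
\begin{equation}\label{sheet}
\xi|t=\lambda_t\neq\eta|t\qquad\Longrightarrow\qquad \xi\to\eta.
\end{equation}
Symmetrically, $\xi|t=-\lambda_t\neq\eta|t$ implies $\eta\to\xi$.

To verify (O2), fix incomparable $\xi,\eta$. We show that the truth of $\xi\to\eta'$ is constant for $\eta'$ near $\eta$. If $\xi|t\notin\{\lambda_t,-\lambda_t\}$ for all $t\in(0,h(\xi)]$, then no pair $(\xi,\eta')$ is exceptional, and we use the continuity of $E$. Otherwise, by symmetry, we may assume that $\xi|t=\lambda_t$ for some $t\in(0,m)$. There are two possibilities.
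\begin{itemize}
\item If $\eta|t\neq\lambda_t$, then \eqref{sheet} gives $\xi\to\eta'$ for all $\eta'$ near $\eta$.
\item If $\eta|t=\lambda_t$, then $\eta'|t\neq-\lambda_t$ for $\eta'$ near $\eta$. For such $\eta'$, the relation $\xi\to\eta'$ is equivalent to $E(\xi,\eta')=1$. Indeed, if $\eta'|t=\lambda_t$, the pair is not exceptional. If $\eta'|t\neq\lambda_t$, both statements hold by \eqref{sheetE} and \eqref{sheet}. The continuity of $E$ applies again.
\end{itemize}
Thus $\to$ is an orientation of $H$. By \eqref{sheet} and its symmetric version, no $\eta\in H$ satisfies $\eta\to\lambda$ or $-\lambda\to\eta$.

\subsubsection*{The embedding}

Apply Proposition \ref{order} to $H$ with $l=\lambda$ and $r=-\lambda$. The resulting order $\prec$ is linear on each level $h^{-1}(t)$ of $H$, with least element $\lambda_t$ and greatest element $-\lambda_t$. Hence the relation
\[
\xi\preceq\eta\quad\Longleftrightarrow\quad h(\xi)=h(\eta)\text{ and not }\eta\prec\xi
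\]
is a closed partial order on $H$. Let $g$ be given by Lemma \ref{nachbin} for this order. Put $\tilde e(p)=0$, and for $\xi\in H$ of height $t>0$ put
\[
\tilde e(\xi)=t\exp\left(2\pi i\,\frac{g(\xi)-g(\lambda_t)}{g(-\lambda_t)-g(\lambda_t)}\right).
\]
The fraction lies in $[0,1]$ and is injective on each level. So $\tilde e$ is a continuous map on $H$ that identifies exactly the pairs $\lambda_t,-\lambda_t$. By compactness, it induces an embedding $e:X\to\mathbb C$ with $|e|=h$. This proves Proposition \ref{radial} and Theorem \ref{criterion}.

\section{Proofs of Theorems \ref{complete} and \ref{higher}}\label{sectioncomplete}

We construct a plane dendroid whose initial point can be reached from outside along a ray if $T$ has an infinite branch, and we attach one more arc at that point.

\subsubsection*{Notation}

For $s\in\omega^{<\omega}$, define intervals $I_s=[a_s,b_s]$ of length $\ell_s$ by $I_\emptyset=[0,1]$ and
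\[
I_{s\cat k}=[\,b_s-2^{-k}\ell_s,\ b_s-2^{-k-1}\ell_s\,],\qquad k\in\omega.
\]
Thus $a_{s\cat0}=a_s$ and $b_{s\cat k}=a_{s\cat(k+1)}$, and these points converge to $b_s$ as $k\to\infty$. For $k\geq1$, the interval $I_{s\cat k}$ lies in the interior of $I_s$. We have $\ell_s\leq2^{-|s|}$, where $|s|$ is the length of $s$. For each $\delta>0$, only finitely many $s$ satisfy $\ell_s\geq\delta$.

Put $d(t)=\exp(2\pi it/3)$. For a tree $T$ on $\mathbb N$, let
\[
T^+=\{\emptyset\}\cup\{s\cat k: s\in T,\ k\in\omega\}.
\]
The elements of $T^+\setminus T$ are called \emph{terminal}.

\subsubsection*{The continuum $X_T$}

The \emph{legs} of $s\in T^+$ are the two segments from $0$ to $2^{-|s|}d(a_s)$ and from $0$ to $2^{-|s|}d(b_s)$. Legs of different elements may overlap. The \emph{comb} of a terminal $s$ is
\[
C_s=\left\{\ell_s\bigl(\alpha\, d(a_s)+\beta\, d(b_s)\bigr):\ \alpha\in\{0,1,\tfrac12,\tfrac13,\dots\},\ \beta\in[0,1]\right\}.
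\]
It lies in the sector spanned by $d(a_s)$ and $d(b_s)$. Its teeth start on the first leg of $s$ and converge to an initial part of the second. No leg and no other comb meets the interior of this sector.

Let $S_T\subseteq\mathbb C$ be the union of all these legs and combs, and let
\[
Y_T=S_T\cup d(1)S_T\cup d(2)S_T
\]
be the union of three rotated copies. Let $E_1,E_2,E_3\subseteq Y_T$ be the unit segments in the directions $d(0),d(1),d(2)$. Identify $\mathbb C$ with $\mathbb C\times\{0\}\subseteq\mathbb R^3$, let $E_0=\{0\}\times[0,1]$, and put
\[
X_T=Y_T\cup E_0.
\]

\subsubsection*{The space $X_T$ is a smooth dendroid}

The union of the legs is closed. To see this, take points on legs of $s_1,s_2,\ldots\in T^+$. If $|s_n|\to\infty$, they converge to $0$. Otherwise, pass to a subsequence on which $|s_n|$ is constant. After passing to a further subsequence, either $s_n$ is constant, or $s_n$ extends $s\cat k_n$ for a fixed $s\in T$ and $k_n\to\infty$. In the latter case, all limit points lie on the second leg of $s$.

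The combs are compact and $C_s$ lies within $2\ell_s$ of $0$. So $X_T$ is compact. It is a countable union of segments, and hence 1-dimensional by the countable sum theorem \cite[Theorem 1.5.3]{Engelking}.

Join a point of a leg or of $E_0$ to $0$ by a segment. Join the point $\ell_s(\alpha d(a_s)+\beta d(b_s))$ of a comb to $0$ by the broken line through $\ell_s\alpha d(a_s)$, and do the same in the rotated copies. Let $h(x)$ be the length of this path. Let $x|t$ be its point at distance $\min\{h(x),t\}$ from $0$, measured along the path. These maps are continuous on the union of the legs and $E_0$, and on each comb, and the definitions agree on overlaps. Since the combs shrink to $0$, the maps are continuous on $X_T$. Thus $X_T$ is a 1-dimensional graded continuum, and so it is a smooth dendroid.

\subsubsection*{The assignment $T\mapsto X_T$ is continuous}

Let $0<\delta<1$, and suppose that $T$ and $T'$ agree on the finite set $G=\{s:\ell_s\geq\delta\}$, which is closed under initial segments. Let $s\in T^+$. If $s\in G$, then its legs, and its comb if it has one, also lie in $S_{T'}$.

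If $s\notin G$, then its comb, if any, lies within $2\delta$ of $0$. Let $s'$ be the shortest initial segment of $s$ outside $G$. Then $s'\in(T')^+$ and $\ell_{s'}<\delta$, so the legs of $s$ lie within $3\delta$ of a leg of $s'$. By symmetry, the Hausdorff distance between $X_T$ and $X_{T'}$ is at most $3\delta$.

\subsubsection*{If $T$ has an infinite branch, then $X_T$ is planar}

The intervals along the branch shrink to a point $\tau$. All entries of the branch are positive, so $\tau$ is interior to each of these intervals. Consequently $\tau$ lies in no other interval $I_s$. In particular, it is not an end-point of any $I_s$, and it lies in no terminal interval. So the ray in the direction $d(\tau)$ meets $Y_T$ only at $0$. Moving $E_0$ onto this ray embeds $X_T$ in $\mathbb C$.

\subsubsection*{If $T$ is well-founded, then $X_T$ is not planar}

\begin{lemma}\label{sides}
Let $T$ be well-founded, let $\rho>0$, and let
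\[
\sigma:\{z\in S_T:0<|z|\leq\rho\}\to\{1,-1\}
\]
be continuous. Then $\sigma$ takes the same value on $E_1$ and on $E_2$.
\end{lemma}

\begin{proof}
If $t$ is an end-point of $I_s$ for some $s\in T^+$, then $\sigma$ is constant on the legs in the direction $d(t)$, wherever it is defined. Call this value $\sigma_t$. We show that $\sigma_{a_s}=\sigma_{b_s}$ by induction on the well-founded tree $T^+$. The case $s=\emptyset$ is the lemma.

Let $s$ be terminal. Fix $\beta\in(0,1]$ with $2\beta\leq\rho$. For $k\geq1/\beta$, the segment from $\ell_sd(a_s)/k$ to $\ell_s(d(a_s)/k+\beta d(b_s))$ lies in the domain of $\sigma$. So $\sigma$ equals $\sigma_{a_s}$ at its second end-point. These end-points converge to $\ell_s\beta d(b_s)$, and hence $\sigma_{a_s}=\sigma_{b_s}$.

Let $s\in T$. By the induction hypothesis for the elements $s\cat k$, we have $\sigma_{a_{s\cat k}}=\sigma_{a_s}$ for all $k$. Put $\gamma=\min\{\rho,2^{-|s|-1}\}$. The points $\gamma d(a_{s\cat k})$ lie in the domain of $\sigma$ and converge to $\gamma d(b_s)$. Hence $\sigma_{a_s}=\sigma_{b_s}$ again.
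\end{proof}

Suppose that $T$ is well-founded and that $f:X_T\to\mathbb C$ is an embedding. By the Schoenflies theorem, we may assume that $f$ maps $E_0,\dots,E_3$ onto the four unit segments from $0$ along the coordinate axes, with $f(E_0)=[0,1]$. By the rotational symmetry of $X_T$, we may also assume that $f(E_3)=[-1,0]$.

The set $S_T$ meets $E_0\cup E_3$ only at $0$. So, for small $\rho$, the map $f$ sends $\{z\in S_T:0<|z|\leq\rho\}$ into the open unit disc minus the real axis. The sign of $\operatorname{Im}f$ is continuous on this set, and it takes opposite values on $E_1$ and $E_2$. This contradicts Lemma \ref{sides} and completes the proof of Theorem \ref{complete}.

\subsubsection*{Proof of Corollary \ref{nokuratowski}}

If a coanalytic property agreed with planarity on smooth dendroids, the set of well-founded trees would be analytic, which is false.

Now let $\mathcal F$ be an analytic family of non-planar compacta. The set of trees $T$ for which some member of $\mathcal F$ embeds in $X_T$ is analytic. By Theorem \ref{complete}, it consists of well-founded trees, so it omits some well-founded $T$. Then $X_T$ is the required dendroid.

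\subsubsection*{Proof of Theorem \ref{higher}}

The set in question is analytic, and for $n=2$ it is complete by Theorem \ref{complete}. Let $n\geq3$.

Regard $Y_T$ as a subset of the sphere $\mathbb S^2=\mathbb C\cup\{\infty\}$, which bounds a ball. Prolong $E_1,E_2,E_3$ to arcs $J_1,J_2,J_3$ from $0$ to $\infty$ along their rays. Let $J_0$ be the diameter of the ball joining $0$ to $\infty$. Put
\[
\Theta_T=Y_T\cup J_0\cup J_1\cup J_2\cup J_3,
\]
and let $Z_T$ be the $(n-2)$-fold suspension of $\Theta_T$, formed inside the corresponding suspension of the ball. The continuum $Z_T$ depends continuously on $T$. It suffices to show that it embeds in $\mathbb R^n$ exactly when $T$ has an infinite branch.

If $T$ has an infinite branch, we move $J_0$ onto the free ray found above. This embeds $\Theta_T$ as a proper subset of $\mathbb S^2$. So $Z_T$ embeds as a proper subset of $\mathbb S^n$, and hence in $\mathbb R^n$.

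Conversely, assume $Z_T\subseteq\mathbb S^n$. The suspensions $Q_0,\dots,Q_3$ of $J_0,\dots,J_3$ are $(n-1)$-cells with a common boundary and disjoint interiors. We claim that, for some $j\in\{1,2,3\}$, the sphere $Q_0\cup Q_j$ separates the interiors of the other two cells.

Suppose not. For each $j$, let $U_j$ be the component of $\mathbb S^n\setminus(Q_0\cup Q_j)$ that misses the other two cells. By the Jordan--Brouwer theorem, its boundary is $Q_0\cup Q_j$. So $U_1,U_2,U_3$ are distinct components of the complement of $Q_0\cup\dots\cup Q_3$. By Alexander duality, the complement of $Q_0\cup Q_1\cup Q_2$ has exactly three components. They are $U_1$, $U_2$ and one containing $U_3$, so each has $Q_0$ in its closure. Their union with the interior of $Q_0$ is therefore connected. This union is $\mathbb S^n\setminus(Q_1\cup Q_2)$, contrary to the Jordan--Brouwer theorem. The claim follows.

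By symmetry we may take $j=3$. Assign the values $1$ and $-1$ to the two sides of $Q_0\cup Q_3$. On the copy of $S_T\setminus\{0\}$ in $\Theta_T\subseteq Z_T$, this is a continuous function with different values on $E_1$ and $E_2$. By Lemma \ref{sides}, the tree $T$ has an infinite branch.

\section{Concluding remarks and questions}

\begin{remark}
Proposition \ref{radial} makes no assumption on dimension. So condition (ii) also characterizes planarity for the arc-smooth continua of Fugate, Gordh and Lum \cite{FGL}, which are graded by the argument given for smooth dendroids. This class includes all cones over compacta.
\end{remark}

\begin{remark}
Condition (ii) cannot be tested on compact parts of the deleted square. Every dendroid has maps into the plane with arbitrarily small fibres \cite{Cook}. Hence every compact symmetric subset of its deleted square admits an antisymmetric map to $\mathbb S^1$.
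\end{remark}

Corollary \ref{nokuratowski} rules out a Kuratowski-type answer to Question \ref{questionmain} for the whole class of dendroids. Our positive answer, however, relies on smoothness, and we do not know whether it holds in general.

\begin{question}
Is every dendroid satisfying condition (ii) of Theorem \ref{criterion} planar? Is this true at least for fans?
\end{question}

\begin{remark}
The dendroids $X_T$ have infinitely many branching points. They cannot be replaced by smooth fans, since these are all planar \cite{Oversteegen}. Borsuk's example shows that the problem is not trivial for general fans.
\end{remark}

\begin{question}
Is there a Borel property of continua that agrees with planarity on the class of fans?
\end{question}

\end{document}
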